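\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\rk}{rk}

\title{Rowmotion on linear extensions of arbitrary posets\\ via chutes and ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde and Striker defined rowmotion on standard Young tableaux by turning ladders into chutes, and proved that it equals Barnard's rowmotion on an interval of the weak order. We extend this theorem to every finite poset with any two natural labelings. We construct a bijection on linear extensions, computable in polynomial time, that carries the number of descents for one labeling to the number of descents for the other. It turns a ladder into the same chute whenever the two labelings place the same elements between its endpoints, and it agrees with Barnard's rowmotion on the interval between the two labelings. This solves two problems of Elizalde and Striker with a single map.

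We also determine exactly when the sets of descent pairs for two labelings are equidistributed, and we show that the number of descents is homomesic for every graded two-dimensional poset, including rectangles and staircases.
\end{abstract}

\section{Introduction}

Rowmotion began as a bijection on the order ideals of a poset \cite{Panyushev,SW}. Barnard \cite{Barnard} defined it on all finite semidistributive lattices, where it is denoted by $\kappa$, and further extensions appear in \cite{TW,DW,Echelon}. Elizalde and Striker \cite{ES}, building on \cite{Eli}, found a combinatorial model for $\kappa$ on the lattice of standard Young tableaux of a skew shape. They attach a lattice path called a \emph{ladder} to each ascent of a tableau, and one called a \emph{chute} to each high descent. Their main theorem says that the chutes of $\kappa(T)$ are the ladders of $T$.

Tableaux are the linear extensions of a poset of cells, and ascents and high descents are the descents for its labelings by rows and by columns. This leads to the two problems of \cite[Sec.~5.2]{ES}. The first is to extend chutes, ladders and the direct description of rowmotion to all two-dimensional posets. The second is to find, for an arbitrary poset $P$ with natural labelings $\om$ and $\om'$, a direct bijection taking the number of $\om$-descents to the number of $\om'$-descents. These statistics are equidistributed by the theory of $P$-partitions \cite[Thm.~3.15.8]{EC1}, and a recursively defined bijection is given in \cite[Prop.~7.2]{Eli}.

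We solve both problems with one map. With no hypothesis on $P$, $\om$ or $\om'$, we construct a bijection $\rho$ on the linear extensions of $P$ with the following properties (Theorems~\ref{thm:rho} and~\ref{thm:kappa}).
\begin{itemize}
\item It takes the number of $\om$-descents to the number of $\om'$-descents. It does not use the involution principle, and both $\rho$ and $\rho^{-1}$ are computable in polynomial time.
\item On every pair of elements for which a ladder can equal a chute, the ladders of $\sigma$ are the chutes of $\rho(\sigma)$.
\item On the interval of the weak order between $\om$ and $\om'$, it equals $\kappa$.
\end{itemize}
For a skew shape labeled by rows and by columns, the second property applies to all ladders and the third to all tableaux, so we recover the theorem of \cite{ES}.

In general the linear extensions do not form a lattice, and some ladders must change their endpoints (Corollary~\ref{cor:sharp}). The difficulty is to move those without disturbing the others. A labeling arranges each antichain of $P$ along a path. Our main idea is to allow trees in place of paths, which leaves enough room to pass from $\om$ to $\om'$ by changing one three-element antichain at a time.

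Our ladders, like those of \cite{ES}, are a form of Reading's arcs \cite{Reading}. The encoding of a permutation by a partial order on its descending runs is due to Bancroft \cite{Bancroft}; see also Petersen \cite{Petersen}. We extend it using the commutation classes of Cartier and Foata \cite{CF}. A different comparison of two natural labelings, namely whether they induce isomorphic orders on linear extensions, is studied by Andorno and Lacina \cite{AL}.

Section~\ref{sec:background} collects the background that we need. Section~\ref{sec:rho} defines chutes and ladders and constructs $\rho$. In Section~\ref{sec:kappa} we compare $\rho$ with $\kappa$ and deduce some consequences. Section~\ref{sec:open} lists open problems.

\section{Background on linear extensions, rowmotion, and commutation classes}\label{sec:background}

\subsection{Linear extensions}

Let $P$ be a poset with $n\ge1$ elements. A \emph{linear extension} is a word $\sigma=\sigma_1\cdots\sigma_n$ listing the elements of $P$ so that $x$ precedes $y$ whenever $x<y$. Let $\L(P)$ be the set of these words. A \emph{natural labeling} is an order-preserving bijection $\om:P\to\{1,\dots,n\}$. An index $i$ is an \emph{$\om$-descent} of $\sigma$ if $\om(\sigma_i)>\om(\sigma_{i+1})$, in which case $\sigma_i$ and $\sigma_{i+1}$ are incomparable. Let $\Des^\Box_\om(\sigma)$ be the set of pairs $\{\sigma_i,\sigma_{i+1}\}$ at the $\om$-descents, and let $\des_\om(\sigma)$ be their number.

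Throughout the paper, $\om$ and $\om'$ are arbitrary natural labelings of $P$. Let $Q$ be the poset on the same elements with
\[
x\prec y\quad\text{if and only if}\quad \om(x)<\om(y)\ \text{ and }\ \om'(x)<\om'(y).
\]
Both labelings are natural for $Q$, and $\L(Q)\subseteq\L(P)$. We say that $(\om,\om')$ \emph{realizes} $P$ if $Q=P$. A poset is \emph{two-dimensional} if some pair realizes it. For example, the labelings by rows and by columns realize the poset of cells of a skew shape.

\subsection{Rowmotion on intervals of the weak order}

Replacing each letter by its $\om$-label turns words into permutations. The \emph{weak order} compares them by containment of inversion sets, an inversion being a pair of letters in which the larger comes first. A word is in $\L(Q)$ exactly when all its inversions are pairs on which $\om$ and $\om'$ disagree. Thus, as in \cite{BW}, $\L(Q)$ is the interval from the $\om$-increasing word to the $\om'$-increasing word. We denote this interval by $[\om,\om']$.

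The weak order is a semidistributive lattice \cite{DC}, and hence so is $[\om,\om']$. We use only the following facts about such lattices.

\begin{theorem}[Barnard \cite{Barnard}]\label{thm:Barnard}
For each cover relation $\sigma\lessdot\tau$ in a finite semidistributive lattice, the set $\{\zeta:\sigma\vee\zeta=\tau\}$ has a least element, called the label of the edge $\sigma\lessdot\tau$. For each $\sigma$, there is a unique element $\kappa(\sigma)$ such that the edges going up from $\kappa(\sigma)$ have the same set of labels as the edges going down from $\sigma$.
\end{theorem}

\subsection{Commutation classes}

Suppose that some pairs of elements of a finite set are declared to \emph{commute}. Two orderings of the set are \emph{equivalent} if they are related by a sequence of swaps of adjacent commuting elements. The next lemma is standard \cite{CF,Viennot}.

\begin{lemma}\label{lem:CF}
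Two orderings are equivalent if and only if every noncommuting pair has the same relative order in both.
\end{lemma}

\begin{proof}
Swaps preserve the order of noncommuting pairs. Conversely, if two distinct orderings agree on these pairs, then some adjacent pair of the first is reversed in the second. This pair commutes, and swapping it reduces the number of disagreements.
\end{proof}

An equivalence class is therefore the set of linear extensions of a poset, its \emph{heap}, which is generated by the noncommuting pairs in the order in which they occur.

\section{Rowmotion on linear extensions via chutes and ladders}\label{sec:rho}

\subsection{Chutes and ladders}

A \emph{triple} will always mean a three-element antichain of $P$. Its \emph{$\om$-middle} is the element whose $\om$-label lies between the other two. We abbreviate an unordered pair $\{x,y\}$ as $xy$. For incomparable $x$ and $y$, let
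\[
M_\om(xy)=\{z:\{x,y,z\}\text{ is a triple with $\om$-middle }z\}.
\]

\begin{definition}\label{def:ladders}
Let $\sigma\in\L(P)$ and $xy\in\Des^\Box_\om(\sigma)$. The \emph{ladder} of $\sigma$ on $xy$ is $(xy,L,R)$, where $L$ and $R$ consist of the elements of $M_\om(xy)$ that appear before and after $x,y$ in $\sigma$, respectively. Let $\La_\om(\sigma)$ be the set of ladders of $\sigma$. The \emph{chutes} of $\sigma$ are the elements of the set $\La_{\om'}(\sigma)$, defined in the same way from $\om'$.

An incomparable pair $xy$ is \emph{stable} if $M_\om(xy)=M_{\om'}(xy)$. A ladder or chute is stable if its pair is.
\end{definition}

Since $L\cup R=M_\om(xy)$, an unstable ladder is never a chute. The most that a bijection can keep is therefore the set of stable ladders.

\begin{remark}\label{rem:SYT}
Let $P$ be a skew shape, with $\om$ and $\om'$ the labelings by rows and by columns. View a tableau as the word listing its cells in the order of their entries. For incomparable cells $x$ and $y$, both $M_\om(xy)$ and $M_{\om'}(xy)$ consist of the cells whose row and column lie strictly between those of $x$ and $y$. Splitting these cells into $L$ and $R$ amounts to drawing the lattice path from $x$ to $y$ that separates smaller entries from larger ones. Thus Definition~\ref{def:ladders} gives the chutes and ladders of \cite{ES}.
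\end{remark}

\begin{lemma}\label{lem:unstable}
Suppose that a triple $\{p,q,r\}$ has $\om$-middle $q$ and $\om'$-middle $r$. Then $pq$ and $pr$ are unstable, and the triple is not an antichain of $Q$.
\end{lemma}

\begin{proof}
We have $r\in M_{\om'}(pq)\setminus M_\om(pq)$ and $q\in M_\om(pr)\setminus M_{\om'}(pr)$. On an antichain of $Q$, the two labelings give opposite orders, and so they give the same middle.
\end{proof}

\subsection{Tree rules and diagrams}

\begin{definition}
Let $Y\subseteq P$, and let $m$ be a function choosing one element, called the \emph{middle}, from each triple in $Y$. We say that $z$ \emph{obstructs} $xy$ if $\{x,y,z\}$ is a triple with middle $z$. For a nonempty antichain $W\subseteq Y$, let $T(W)$ be the graph on $W$ whose edges are the pairs not obstructed by any element of $W$. We call $m$ a \emph{tree rule} on $Y$ if every $T(W)$ is a tree.
\end{definition}

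We identify graphs with their edge sets. The $\om$-middles form a tree rule $m_\om$, for which $T(W)$ is the path through $W$ in the order of $\om$.

Fix a tree rule $m$ on $P$. Two disjoint nonempty antichains $B$ and $C$ \emph{commute} if $B\cup C$ is an antichain, no element of $C$ obstructs an edge of $T(B)$, and no element of $B$ obstructs an edge of $T(C)$.

\begin{lemma}\label{lem:commute}
Disjoint nonempty antichains $B_1,\dots,B_k$ with union $W$ commute pairwise if and only if $W$ is an antichain and $T(B_1)\cup\dots\cup T(B_k)\subseteq T(W)$. The commuting pairs with union a given antichain $W$ are exactly the pairs of components of $T(W)-e$, for $e\in T(W)$.
\end{lemma}

\begin{proof}
An edge of $T(B_i)$ is in $T(W)$ exactly when no element of another $B_j$ obstructs it. This proves the first statement. If $B$ and $C$ commute, then $T(B)\cup T(C)$ has $|W|-2$ edges, so it is $T(W)$ minus one edge. Conversely, the edges of $T(W)$ inside a subset $B$ all belong to $T(B)$. If they connect $B$, then they form all of the tree $T(B)$. Hence the two components of $T(W)-e$ commute.
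\end{proof}

\begin{definition}
A \emph{layering} of $P$ is an ordered partition of $P$ into nonempty antichains, called \emph{blocks}, such that the block of $x$ precedes the block of $y$ whenever $x<y$. Swapping adjacent commuting blocks produces another layering. An \emph{$m$-diagram} is an equivalence class of layerings under these swaps. Let $\D(m)$ be the set of $m$-diagrams.

For $D\in\D(m)$, let $\La(D)$ consist of one element $(xy,L,R)$ for each block $B$ and each edge $xy\in T(B)$. Here $L$ and $R$ are the sets of elements of $P$ that obstruct $xy$ and lie in blocks before and after $B$, respectively.
\end{definition}

An element obstructing $xy\in T(B)$ lies in a block other than $B$ that does not commute with $B$. So $\La(D)$ does not depend on the layering chosen in $D$. If $D$ has $k$ blocks, then $|\La(D)|=n-k$.

\subsection{From diagrams to linear extensions}

The maximal $\om$-decreasing runs of $\sigma\in\L(P)$ form a layering. Let $D_\om(\sigma)$ be its class in $\D(m_\om)$. Write $B>_\om C$ if every $\om$-label in $B$ exceeds every $\om$-label in $C$. To \emph{$\om$-sort} a layering, swap consecutive blocks $B,C$ with $B>_\om C$ for as long as there are any, and then write each block in $\om$-decreasing order. When $P$ is an antichain, the following is a form of the encodings in \cite{Bancroft,Reading}.

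\begin{proposition}\label{prop:encode}
The map $D_\om:\L(P)\to\D(m_\om)$ is a bijection, and $\La(D_\om(\sigma))=\La_\om(\sigma)$. Its inverse is computed by $\om$-sorting any layering in the diagram.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commute}, two blocks commute for $m_\om$ exactly when their union is an antichain and one of them is $>_\om$ the other. If $B$ precedes $C$ in a layering and $B>_\om C$, then $B\cup C$ is automatically an antichain: the layering excludes relations in one direction, and the natural labeling excludes them in the other. Hence the swaps defining $m_\om$-diagrams are the sorting swaps and their inverses.

Each sorting swap reduces the number of pairs of blocks in which the earlier is $>_\om$ the later, so sorting ends within $\binom n2$ swaps. Two disjoint sorting swaps can be made in either order. Two overlapping ones involve consecutive blocks $A>_\om B>_\om C$, and both can be continued to $C,B,A$. By Newman's diamond lemma \cite{Newman}, each diagram contains exactly one layering that admits no sorting swap.

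Writing the blocks of any layering in $\om$-decreasing order gives a linear extension. It has a descent between consecutive blocks $B,C$ exactly when $B>_\om C$. So the layerings that admit no sorting swap are precisely the run layerings of linear extensions. Finally, the edges of the paths on the runs of $\sigma$ are its descent pairs, and the elements obstructing $xy$ form $M_\om(xy)$.
\end{proof}

\subsection{Changing the middle of one triple}

In this subsection, $m$ and $m'$ are tree rules on $P$ that differ only on the triple $\{p,q,r\}$, whose middle is $q$ for $m$ and $r$ for $m'$. Denote their trees by $T$ and $T'$. If an antichain $W$ does not contain the triple, then $T'(W)=T(W)$. If it does, then $pr\notin T(W)$ and $pq\notin T'(W)$, and the two trees agree on all pairs other than $pq$ and $pr$. Since they have equally many edges, for such $W$ we have
\begin{equation}\label{eq:exchange}
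T'(W)=\begin{cases}T(W)-pq+pr&\text{if }pq\in T(W),\\ T(W)&\text{otherwise.}\end{cases}
\end{equation}

Call a pair of disjoint antichains \emph{lost} if it commutes for $m$ but not for $m'$, and \emph{gained} if it commutes for $m'$ but not for $m$.

\begin{lemma}\label{lem:partner}
The union of a lost or gained pair contains $\{p,q,r\}$, with $q$ and $r$ in different members. There is a bijection $\{B,C\}\mapsto\{B^*,C^*\}$ from lost pairs to gained pairs such that $B\cup C=B^*\cup C^*$, and such that a nonempty antichain $G$ disjoint from this union commutes with both $B$ and $C$ if and only if it commutes with both $B^*$ and $C^*$. (These commutations with $G$ are the same for $m$ and $m'$.)
\end{lemma}

\begin{proof}
The commutation of $B$ and $C$ can change only if $W=B\cup C$ is an antichain containing the triple. Assume this, and say $p\in B$. We use Lemma~\ref{lem:commute} throughout.

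If $q,r\in B$, then \eqref{eq:exchange}, applied to $B$ and to $W$, shows that $T(B)\cup T(C)\subseteq T(W)$ if and only if $T'(B)\cup T'(C)\subseteq T'(W)$, so nothing changes. Otherwise $B$ and $C$ have the same trees for both rules, and their commutation can change only if $T(B)$ contains $pq$ or $pr$. If $pq\in T(B)$, then $r\in C$, and the pair does not commute for $m'$. If $pr\in T(B)$, then $q\in C$, and the pair does not commute for $m$.

It follows that the lost pairs with union $W$ are the pairs of components of $T(W)-e$, where $pq\in T(W)-e$ and $e$ separates $q$ from $r$. Likewise, the gained pairs are the pairs of components of $T'(W)-e$, where $pr\in T'(W)-e$ and $e$ separates $q$ from $r$. By \eqref{eq:exchange}, neither kind occurs unless $pq\in T(W)$. In that case $T(W)-pq=T'(W)-pr$ is a forest with two components, one containing $p$ and the other containing $q$ and $r$. Both kinds of pairs are indexed by the edges $e$ on the path from $q$ to $r$ in this forest. We match the two pairs with the same $W$ and $e$.

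The set $G$ contains none of $p,q,r$, so it forms no lost or gained pair. It commutes with both $B$ and $C$ exactly when $W\cup G$ is an antichain and
\[
(T(W)-e)\cup T(G)\subseteq T(W\cup G).
\]
By \eqref{eq:exchange}, applied to $W$ and to $W\cup G$, this inclusion is equivalent to the same inclusion for $T'$. The latter is the condition for $G$ to commute with both $B^*$ and $C^*$.
\end{proof}

We call the matched pairs \emph{partners}. We also fix a \emph{preferred order} for any two disjoint nonempty subsets of $P$. If exactly one of their two orders has the property that no element of the second set is $\prec$ an element of the first, we prefer that order. Otherwise, we put first the set containing the smallest $\om$-label of the union.

By Lemma~\ref{lem:partner}, a layering has at most one lost or gained pair of blocks, namely the blocks of $q$ and $r$.

\begin{definition}[The flip]\label{def:flip}
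For $D\in\D(m)$, define $\varphi(D)\in\D(m')$ as follows.
\begin{enumerate}[label=(\roman*)]
\item If some layering in $D$ has a gained pair in adjacent positions and in the nonpreferred order, replace this pair by its partner, in the nonpreferred order. Let $\varphi(D)$ be the $m'$-class of the result.
\item Otherwise, let $\varphi(D)$ be the $m'$-class of a layering in $D$. If there is a lost pair, choose the layering so that this pair is in the preferred order, whenever that is possible.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:flip}
The map $\varphi:\D(m)\to\D(m')$ is a well-defined bijection, whose inverse is the flip from $m'$ to $m$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\La(D)$ and $\La(\varphi(D))$ have the same size, and they have the same elements $(xy,L,R)$ with $xy\notin\{pq,pr\}$;
\item if $\{p,q,r\}$ is not an antichain of $Q$, then every layering of $Q$ that belongs to $D$ also belongs to $\varphi(D)$.
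\end{enumerate}
\end{proposition}

\begin{proof}
On layerings with no lost or gained pair, the two equivalence relations coincide and $\varphi$ is the identity. Now consider layerings with a lost or gained pair $\{B,C\}$. Call the equivalence in which $B$ and $C$ commute \emph{coarse}, and the other one \emph{fine}. Thus the coarse classes are $m$-diagrams if the pair is lost, and $m'$-diagrams if it is gained.

Call a coarse class \emph{loose} if $B$ and $C$ are adjacent in one of its layerings. In a class that is not loose, $B$ and $C$ are never swapped. Such a class is also a fine class, and $\varphi$ fixes it. By Lemma~\ref{lem:CF}, a loose class $E$ splits into exactly two fine classes: $E^+$, where the pair is in the preferred order, and $E^-$, where it is not. Each of them contains a layering with $B$ and $C$ adjacent.

Replacing an adjacent pair by its partner gives a layering, because both pairs partition the same antichain. By Lemma~\ref{lem:CF}, two layerings with the same blocks and with $B,C$ adjacent are coarsely equivalent exactly when the following hold:
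\begin{itemize}
\item noncommuting pairs among the other blocks have the same order in both;
\item every other block that fails to commute with $B$ or with $C$ is on the same side of the pair in both.
\end{itemize}
By Lemma~\ref{lem:partner}, these conditions do not change when the pair is replaced by its partner. Replacement therefore induces a bijection $E\mapsto F$ from loose classes with a lost pair to loose classes with a gained pair. The $m$-diagrams in $E\cup F$ are $E,F^+,F^-$, and the $m'$-diagrams are $E^+,F,E^-$. Definition~\ref{def:flip} says that
\[
\varphi(E)=E^+,\qquad \varphi(F^+)=F,\qquad \varphi(F^-)=E^-.
\]
So $\varphi$ is a well-defined bijection. Interchanging $m$ and $m'$ interchanges $E$ and $F$, and gives the inverse.

For (a), note first that $\varphi$ preserves the number of blocks. A pair $xy\notin\{pq,pr\}$ is obstructed by the same elements for both rules. In case (ii), $D$ and $\varphi(D)$ share a layering, so the claim follows. In case (i), let $W$ be the union of the two replaced blocks. The edges of their trees change from $T'(W)-e$ to $T(W)-e$, so the only change is from $pr$ to $pq$. None of the remaining edges in $W$ is obstructed by an element of $W$. Every other block is unchanged and stays on the same side of $W$. Hence all the sets $L$ and $R$ are preserved.

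For (b), take a layering of $Q$ in $D$, and suppose that it has a lost or gained pair. The union of this pair contains $\{p,q,r\}$, so it contains two elements comparable in $Q$. They lie in different blocks, and this forces the pair to be in the preferred order. Thus case (i) does not apply, and the given layering can be used in case (ii). If there is no such pair, then $\varphi(D)=D$.
\end{proof}

\subsection{Connecting the two labelings}

A \emph{safe move} is a passage between two tree rules on $Y\subseteq P$ that differ on exactly one triple $\{p,q,r\}$, with middles $q$ and $r$, such that $pq$ and $pr$ are unstable and the triple is not an antichain of $Q$. Stability always refers to the whole poset $P$. The reverse of a safe move is safe. By Lemma~\ref{lem:unstable}, a move between the $\om$-middle and the $\om'$-middle of a triple is safe, provided that both functions are tree rules.

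We build tree rules as follows. Given a tree rule on $Y\setminus\{x\}$ and a list of the elements of $Y\setminus\{x\}$, we \emph{attach $x$ by this list} by declaring the middle of each triple $\{x,u,u'\}$ to be whichever of $u,u'$ is listed first. The result is a tree rule on $Y$. Indeed, in an antichain $W\supsetneq\{x\}$, the element $x$ obstructs nothing, and it is a leaf joined to the first listed element of $W\setminus\{x\}$. We will use two observations.
\begin{itemize}
\item Exchanging consecutive entries $u,u'$ of the list has no effect unless $\{x,u,u'\}$ is a triple. In that case it changes only this triple, and the pairs playing the roles of $pq,pr$ are $xu,xu'$.
\item A safe move remains a safe move if a new element is attached to both rules by the same list.
\end{itemize}
Exchanges with no effect will be ignored. For a set $S$, let $S\dn$ be its list in $\om$-decreasing order, and let $S\up$ be its list in $\om'$-increasing order.

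For nonempty $Y\subseteq P$ with $\om$-largest element $x$, let $a_Y$ be the rule obtained from $m_{\om'}$ on $Y\setminus\{x\}$ by attaching $x$ by $(Y\setminus\{x\})\dn$. It uses $\om$-middles on the triples containing $x$, and $\om'$-middles on the others.

\begin{lemma}\label{lem:connect}
The rule $a_Y$ can be transformed into $m_{\om'}$ on $Y$ by an explicit sequence of $O(|Y|^3)$ safe moves.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Let $v$ be the $\om'$-smallest element of $Y$.

Suppose that $v=x$. Then $m_{\om'}$ on $Y$ is obtained by attaching $x$ by $(Y\setminus\{x\})\up$. Sort the list $(Y\setminus\{x\})\dn$ into this one, exchanging each pair at most once. Each move replaces an $\om$-middle by an $\om'$-middle, so it is safe.

Now suppose that $v\ne x$, and let $N=Y\setminus\{v,x\}$. Let $b$ be obtained from $a_{Y\setminus\{v\}}$ by attaching $v$ by $(N\cup\{x\})\up$. By induction, $b$ can be transformed into $m_{\om'}$. So it suffices to join $a_Y$ to $b$ by $O(|Y|^2)$ safe moves. These two rules differ only on triples containing both $v$ and $x$, so we may assume that $v$ and $x$ are incomparable in $P$. Define
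\[
A=\{u\in N:\om(u)<\om(v)\},\quad H=\{u\in N:\om'(u)>\om'(x)\},\quad Z=A\cap H,\quad K=N\setminus Z.
\]

\paragraph{Safe exchanges.}
Each $u\in A$ is incomparable to $v$, since $\om$ and $\om'$ disagree on $uv$. If $u$ is also incomparable to $x$, then $\{u,v,x\}$ is a triple. Its $\om$-middle is $v$ and its $\om'$-middle is not $v$, so $xu$ is unstable. Symmetrically, each $u\in H$ is incomparable to $x$, and if it is also incomparable to $v$, then $vu$ is unstable. In addition, $u\prec x$ for $u\in A\setminus Z$, and $v\prec u$ for $u\in H\setminus Z$. Hence the following exchanges are safe:
\begin{enumerate}[label=(\arabic*)]
\item in the list of $x$, an element of $Z$ with an element of $A\setminus Z$;
\item in the list of $v$, an element of $Z$ with an element of $H\setminus Z$;
\item in the list of $v$, two elements $z\prec z'$ of $Z$.
\end{enumerate}
Two more exchanges are safe because they switch between the $\om$-middle and the $\om'$-middle of $\{u,v,x\}$:
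\begin{enumerate}[label=(\arabic*),start=4]
\item in the list of $x$, the element $v$ with some $u\in A\setminus Z$;
\item in the list of $v$, the element $x$ with some $u\in H\setminus Z$.
\end{enumerate}
The lists $Z\up$ and $Z\dn$ disagree exactly on the pairs $z\prec z'$, so exchanges of type (3) turn one into the other.

\paragraph{Moving $Z$ to the end.}
Starting from $m_{\om'}$ on $N$, the rule $a_Y$ is obtained by attaching
\[
v\text{ by }(N\setminus H)\up\,H\up,\qquad\text{and then}\qquad x\text{ by }(N\setminus A)\dn\,v\,A\dn.
\]
Exchanges (2) and (3) in the first list, and (1) and (4) in the second, lead to the rule $a'$ obtained by attaching
\[
v\text{ by }K\up Z\dn,\qquad\text{and then}\qquad x\text{ by }K\dn\,v\,Z\dn.
\]
Similarly, $b$ is obtained by attaching $x$ by $(N\setminus A)\dn A\dn$, and then $v$ by $(N\setminus H)\up\,x\,H\up$. Exchanges (1) in the first list, and (2), (3) and (5) in the second, lead to the rule $b'$ obtained by attaching
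\[
x\text{ by }K\dn Z\dn,\qquad\text{and then}\qquad v\text{ by }K\up\,x\,Z\dn.
\]
All of this takes $O(|Y|^2)$ moves.

\paragraph{From $a'$ to $b'$.}
These rules differ only on the triples $\{v,x,z\}$ with $z\in Z$. On such a triple, $a'$ chooses the $\om$-middle $v$ and $b'$ chooses the $\om'$-middle $x$. Change these triples one at a time. It remains to check that each intermediate function is a tree rule.

Only antichains $W\supsetneq\{v,x\}$ are affected. Neither $v$ nor $x$ obstructs a pair in $N$, so the edges inside $W\cap N$ form a path through this set. Let $f$ and $g$ be the first elements of $W\cap N$ in the lists $K\up Z\dn$ and $K\dn Z\dn$, respectively. There are only three other possible edges: $vf$, which only $x$ can obstruct; $xg$, which only $v$ can obstruct; and $vx$, which is obstructed exactly by the elements of $W\cap K$.

If $W$ meets $K$, then $f,g\in K$, and they are the middles of $\{v,x,f\}$ and $\{v,x,g\}$. So $vf$ and $xg$ are edges, and $vx$ is not. If $W$ does not meet $K$, then $f=g\in Z$. So $vx$ is an edge, and so is exactly one of $vf$ and $xf$. In both cases the graph is a tree.
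\end{proof}

\begin{proposition}\label{prop:connect}
The rule $m_\om$ can be transformed into $m_{\om'}$ on $P$ by an explicit sequence of $O(n^4)$ safe moves.
\end{proposition}

\begin{proof}
We construct such a sequence on $Y\subseteq P$ by induction on $|Y|$, the empty set being trivial. Let $x$ be the $\om$-largest element of $Y$. Attach $x$ by $(Y\setminus\{x\})\dn$ to every rule in the sequence for $Y\setminus\{x\}$. This gives safe moves from $m_\om$ to $a_Y$, and Lemma~\ref{lem:connect} continues them to $m_{\om'}$.
\end{proof}

\subsection{A rowmotion map on linear extensions}

\begin{definition}[Rowmotion on linear extensions]\label{def:rho}
Fix a sequence of safe moves as constructed in Proposition~\ref{prop:connect}, and let $\varphi_1,\dots,\varphi_s$ be the corresponding flips. Define $\rho:\L(P)\to\L(P)$ by
\[
\rho=D_{\om'}^{-1}\circ\varphi_s\circ\dots\circ\varphi_1\circ D_\om.
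\]
\end{definition}

\begin{theorem}\label{thm:rho}
For every finite poset $P$ and all natural labelings $\om$ and $\om'$, the map $\rho$ is a bijection with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For all $\sigma\in\L(P)$, we have $\des_\om(\sigma)=\des_{\om'}(\rho(\sigma))$.
\item For all $\sigma\in\L(P)$, the stable ladders of $\sigma$ are exactly the stable chutes of $\rho(\sigma)$.
\item Given $P,\om,\om'$ and $\sigma$, both $\rho(\sigma)$ and $\rho^{-1}(\sigma)$ can be computed in time polynomial in $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Bijectivity, (a) and (b) follow from Propositions~\ref{prop:encode} and~\ref{prop:flip}, because the pairs $pq$ and $pr$ in each move are unstable.

For (c), store a rule as a table of middles, and a diagram as one of its layerings. To perform a flip, compute the heap of the diagram. Two blocks can be placed in a given order exactly when the heap does not force the opposite order. They can be made adjacent exactly when no block lies strictly between them in the heap. In either case, topological sorting produces a suitable layering. Partners are read from the trees in Lemma~\ref{lem:partner}. So each of the $O(n^4)$ flips takes polynomial time, as do its inverse and the final sorting.
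\end{proof}

For example, let $P$ be the antichain $\{1,2,3\}$, let $\om$ be the identity, and let $\om'$ increase along $2,3,1$. The only stable pair is $\{2,3\}$, and a single move changes the middle from $2$ to $3$. In their preferred orders, the lost pair is $(\{1,2\},\{3\})$ and the gained pair is $(\{2\},\{1,3\})$. We obtain
\[
\begin{array}{c|cccccc}
\sigma&123&132&213&231&312&321\\ \hline
\rho(\sigma)&231&321&123&213&312&132
\end{array}
\]
where case (i) of the flip occurs only for $\sigma=312$.

\begin{remark}
Property (a) alone is easier to obtain. If $\om$ and $\om'$ differ by exchanging the consecutive labels of $x$ and $y$, one can swap $x$ and $y$ in $\sigma$ whenever they are adjacent, and such maps can be composed. The result preserves the positions of descents. It cannot extend rowmotion in general, since $\kappa$ already moves these positions for the three-element antichain with opposite labelings, where $\kappa(213)=312$.
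\end{remark}

\section{$\kappa$-rowmotion on the interval between two labelings}\label{sec:kappa}

\subsection{$\kappa$-rowmotion on linear extensions}

The next theorem completes our main result. Recall that $[\om,\om']=\L(Q)\subseteq\L(P)$.

\begin{theorem}\label{thm:kappa}
Let $P$ be any finite poset with natural labelings $\om$ and $\om'$, and let $\kappa$ be rowmotion on the semidistributive lattice $[\om,\om']$. Then
\[
\rho(\sigma)=\kappa(\sigma)\qquad\text{for all }\sigma\in[\om,\om'].
\]
\end{theorem}

We first describe the edge labels, using chutes and ladders of the poset $Q$. The two labelings give opposite orders on every antichain of $Q$, so they define the same tree rule on $Q$. In a cover relation $\sigma\lessdot\tau$ of $[\om,\om']$, adjacent letters $x,y$ with $\om(x)<\om(y)$ and $\om'(x)>\om'(y)$ are replaced by $y,x$. The chute of $\sigma$ on $xy$ equals the ladder of $\tau$ on $xy$, and we call it the \emph{arc} of the edge. The ladders of an element are the arcs of the edges going down from it, and its chutes are the arcs of the edges going up.

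The permutation $\psi$ in the next proof is Reading's canonical joinand \cite[Thm.~2.4]{Reading}, which plays the same role in \cite{ES}.

\begin{lemma}\label{lem:labels}
Two edges of $[\om,\om']$ with the same arc have the same label.
\end{lemma}

\begin{proof}
Identify letters with their $\om$-labels, and take $\sigma\lessdot\tau$ as above. Let $\bar L$ and $\bar R$ be the sets of letters in $\{x+1,\dots,y-1\}$ that appear before and after $x,y$, respectively. Listing both sets increasingly, put
\[
\psi=1,\dots,x-1,\ \bar L,\ y,\ x,\ \bar R,\ y+1,\dots,n.
\]
Every inversion of $\psi$ consists of a letter of $\bar L\cup\{y\}$ followed by a letter of $\bar R\cup\{x\}$.

We have $\sigma\vee\zeta=\tau$ exactly when $\zeta\le\tau$ and $y$ precedes $x$ in $\zeta$. In such a $\zeta$, the letters of $\bar L$ precede $y$ and the letters of $\bar R$ follow $x$, since these pairs are not inversions of $\tau$. Hence $\psi\le\zeta$. Taking $\zeta=\tau$ shows that $\psi$ lies in the interval and satisfies $\sigma\vee\psi=\tau$. So $\psi$ is the label.

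Finally, the arc $(xy,L,R)$ determines $\bar L$ and $\bar R$. Indeed, a letter $u$ between $x$ and $y$ that is not in $L\cup R$ satisfies $u\prec y$ or $x\prec u$. It lies in $\bar L$ in the first case and in $\bar R$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Let $\sigma\in\L(Q)$. Its maximal $\om$-decreasing runs form a layering $\lambda$ of $Q$. By Proposition~\ref{prop:flip}(b), $\lambda$ remains in the diagram after every flip. Therefore $\rho(\sigma)$ is obtained by $\om'$-sorting $\lambda$.

Sorting depends only on the labeling, so we may now apply Proposition~\ref{prop:encode} to the poset $Q$, where the two tree rules coincide. It shows that $\rho(\sigma)\in\L(Q)$, and that $D_\om(\sigma)$ and $D_{\om'}(\rho(\sigma))$, computed in $Q$, are both the class of $\lambda$. Thus, in $Q$, the ladders of $\sigma$ are the chutes of $\rho(\sigma)$. By Lemma~\ref{lem:labels}, the edges going down from $\sigma$ have the same labels as the edges going up from $\rho(\sigma)$. Theorem~\ref{thm:Barnard} gives $\rho(\sigma)=\kappa(\sigma)$.
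\end{proof}

\subsection{Consequences of the main theorem}

When $Q=P$, no flips are needed, and the proof above gives a direct description of rowmotion for all two-dimensional posets. By Remark~\ref{rem:SYT}, it contains the main theorem of \cite{ES}.

\begin{corollary}\label{cor:2dim}
Suppose that $(\om,\om')$ realizes $P$, and let $\sigma\in\L(P)$. Then the chutes of $\kappa(\sigma)$ are the ladders of $\sigma$. To compute $\kappa(\sigma)$, cut $\sigma$ into maximal $\om$-decreasing runs, reverse each run, and swap consecutive runs $B,C$ with $B>_{\om'}C$ until none remain.
\end{corollary}

For example, in the full weak order, where $\om'$ is the reverse of $\om$,
\[
1\,|\,52\,|\,4\,|\,83\,|\,6\,|\,7\ \longrightarrow\ 1\,|\,25\,|\,4\,|\,38\,|\,6\,|\,7\ \longrightarrow\ 25\,|\,4\,|\,38\,|\,7\,|\,6\,|\,1.
\]
So $\kappa(15248367)=25438761$, as computed in \cite{ES}.

It is observed in \cite[Sec.~5.2]{ES} that the distribution of $\Des^\Box_\om$ can depend on $\om$. We can say exactly when it does. In particular, the word ``stable'' cannot be removed from Theorem~\ref{thm:rho}(b), even if one only asks to keep the endpoints of the ladders.

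\begin{corollary}\label{cor:sharp}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Every triple of $P$ has the same middle for $\om$ and $\om'$.
\item There is a bijection on $\L(P)$ taking $\La_\om$ to $\La_{\om'}$.
\item The statistics $\Des^\Box_\om$ and $\Des^\Box_{\om'}$ are equidistributed on $\L(P)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) holds, then all incomparable pairs are stable, and Theorem~\ref{thm:rho} gives (b). Clearly (b) implies (c). Assume (c), and take a triple with $\om(p)<\om(q)<\om(r)$. There is a linear extension that lists the elements strictly below some member of the triple, then $r,q,p$, and then the rest. It has both $qr$ and $pq$ as $\om$-descent pairs. So some linear extension has both as $\om'$-descent pairs. There, $q$ is the central letter of an $\om'$-decreasing factor on $\{p,q,r\}$, so it is the $\om'$-middle.
\end{proof}

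A statistic is \emph{homomesic} if its average is the same on all orbits. Elizalde and Striker \cite[Sec.~5.1]{ES} ask whether the homomesies known for the weak order extend to other shapes. The following gives a positive answer for the number of descents on all graded shapes. As in Hopkins' work \cite{Hopkins}, the proof cancels a statistic on lower edges against one on upper edges.

\begin{corollary}\label{cor:homomesy}
Suppose that $(\om,\om')$ realizes $P$ and that every maximal chain of $P$ has $h$ elements. Then $\des_\om$ has average $(n-h)/2$ on every orbit of rowmotion.
\end{corollary}

\begin{proof}
Let $\rk:P\to\{1,\dots,h\}$ be the rank function. Let $g(\sigma)$ and $g'(\sigma)$ be the sums of $\rk(\sigma_{i+1})-\rk(\sigma_i)$ over the $\om$-descents and the $\om'$-descents of $\sigma$, respectively. Two consecutive letters of $\sigma$ either form a cover relation of $P$, or form a descent for exactly one of the labelings. Since $\sigma_1$ is minimal and $\sigma_n$ is maximal, adding all the rank differences gives
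\[
h-1=\bigl(n-1-\des_\om(\sigma)-\des_{\om'}(\sigma)\bigr)+g(\sigma)+g'(\sigma).
\]
By Corollary~\ref{cor:2dim}, the $\om'$-descent pairs of $\rho(\sigma)$ are the $\om$-descent pairs of $\sigma$, and each appears in the opposite order. So $\des_{\om'}(\rho(\sigma))=\des_\om(\sigma)$ and $g'(\rho(\sigma))=-g(\sigma)$. Averaging the displayed equation over an orbit gives the result.
\end{proof}

Thus the number of ascents of a standard Young tableau is homomesic with average $(k-1)(\ell-1)/2$ for the $k\times\ell$ rectangle, and with average $k(k-1)/4$ for the staircase $(k,k-1,\dots,1)$. The case of two-row rectangles is the type $A$ case of a conjecture of Panyushev \cite{Panyushev}, proved in \cite{AST}. The case of antichains is contained in \cite{Hopkins}.

\section{Open problems and future work}\label{sec:open}

Our construction involves a sequence of safe moves and a choice of preferred orders. Theorem~\ref{thm:kappa} determines $\rho$ on $[\om,\om']$, but we do not claim that it is independent of these choices elsewhere.

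\begin{problem}
Can bijections $\rho_{\om,\om'}$ satisfying Theorem~\ref{thm:rho} be chosen for all pairs of natural labelings of $P$ so that $\rho_{\om',\om''}\circ\rho_{\om,\om'}=\rho_{\om,\om''}$?
\end{problem}

The sets $\L(P)$ are the nonempty convex subsets of the symmetric group, and a natural labeling is a choice of base point in such a set.

\begin{problem}
Extend Theorems~\ref{thm:rho} and~\ref{thm:kappa} to finite convex subsets of other Coxeter groups with two base points.
\end{problem}

\end{document}
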